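# Diffusions reduce zero-crossings: a proof by one martingale and one eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Williams proved that the transition operators of a one-dimensional diffusion do not increase the number of zero-crossings of a finite signed measure. The diffusion may be time-inhomogeneous, degenerate and killed. Their proof goes through the scaling limit of a system of annihilating particles. We give a short proof of the full theorem that uses neither a particle system nor the theory of total positivity. Optional stopping gives the corresponding statement for functions. It passes to measures because a square matrix and its transpose have the same eigenvalues.

## 1. The theorem

The setting is exactly that of Evans and Williams [5]. Let $I\subseteq\mathbb R$ be an interval and put $E=[0,\infty)\times I$. Let $(P_r)_{r\ge0}$ be a strongly continuous, positive contraction semigroup on $C_0(E)$. Let $W$ be the associated Markov process on the one-point compactification $E\cup\{\partial\}$, with laws $\mathbb P^w$ and the usual filtration. It stays at the cemetery $\partial$ from its lifetime $\zeta$ onwards. We assume:

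* the measure $P_r((s,x),\cdot)$ is concentrated on $\{s+r\}\times I$;
* the paths of $W$ are continuous on $[0,\zeta)$.

Thus, under $\mathbb P^{(s,x)}$, we have $W_r=(s+r,X_r)$ for $r<\zeta$, where $X$ is continuous. Put

$$Q_t(x,B)=P_t\big((0,x),\{t\}\times B\big),\qquad (\mu Q_t)(B)=\int_I\mu(dx)\,Q_t(x,B).$$

We write $\mu=\mu^+-\mu^-$ for the Jordan decomposition of a signed measure, and $\mu(g)=\int g\,d\mu$. For subsets of $I$, the notation $A<B$ means that every point of $A$ is less than every point of $B$.

A **pattern** is a sequence $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ of alternating signs $\pm1$, with $n\ge1$. There are two patterns of each length, $\varepsilon$ and $-\varepsilon$. Every pattern contains every shorter one as a subsequence.

* A function $f$ on $I$ **shows** $\varepsilon$ if there are $x_1<\dots<x_n$ with $\varepsilon_i f(x_i)>0$ for all $i$.
* A signed measure $\mu$ on $I$ **shows** $\varepsilon$ if there are $x_1<\dots<x_n$ with $x_i\in\operatorname{supp}\mu^{\varepsilon_i}$ for all $i$.

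The set $H_n=\{x\in I^n:x_1<\dots<x_n\}$ is open in $I^n$, and the support of a product measure is the product of the supports. Hence $\mu$ shows $\varepsilon$ if and only if $(\mu^{\varepsilon_1}\otimes\dots\otimes\mu^{\varepsilon_n})(H_n)>0$. The number of zero-crossings defined in [5, Definition 1.1] is therefore

$$\Sigma(\mu)=\sup\{n:\mu\text{ shows a pattern of length }n\}-1,\qquad \sup\emptyset=0.$$

**Theorem.** *Let $\mu$ be a finite signed measure on $I$, and let $0\le s<t<\infty$. Every pattern shown by $\mu Q_t$ is shown by $\mu Q_s$. In particular,*

$$\Sigma(\mu Q_t)\le\Sigma(\mu Q_s).$$

The inequality is Theorem 1.2 of [5].

## 2. Earlier proofs and what is new

There are three established approaches to results of this kind.

**Annihilating particles.** Evans and Williams [5] construct a system of signed particles that annihilate in pairs, allowing for multiple collisions. They bound the quadratic variations of the associated martingales and prove tightness in a Skorohod space of measure-valued paths. They then identify the limit by a uniqueness theorem for the forward equation, and finish by lower semicontinuity of $\Sigma$. This is the only published proof I know of the theorem in this generality. It remains in use: Černý and Dalessi [2] adapted it in 2026 to prove a lattice version.

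**Total positivity.** Karlin and McGregor [10] expressed minors of transition kernels as non-collision probabilities; see [9] for time-inhomogeneous processes. Their argument applies the strong Markov property to several independent particles and exchanges paths at the first collision. One then needs a second theorem, that totally nonnegative matrices and kernels diminish variation. This is due to Schoenberg, Motzkin, and Gantmacher and Krein; see [8] and [13, Theorem 3.4].

**The maximum principle.** For solutions of parabolic equations, the result goes back to Sturm [15]. A classical proof shows that each region where the solution has a constant sign must reach back to the data; see [11, 12, 14], and [1] for finer results. This needs a continuous solution. It does not apply directly to $\mu Q_t$, which may have no density at all.

**What is new** here is the proof, which has two steps.

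1. We apply the idea of regions of constant sign to the *backward* evolution of a test function, which is automatically continuous. Optional stopping for a single particle replaces the maximum principle.
2. We pass from functions to arbitrary signed measures by an eigenvector argument. A counterexample would give a finite matrix with a left eigenvector for the eigenvalue $-1$. A right eigenvector for the same eigenvalue then contradicts step 1.

Compared with [5], the particle system and the whole limit theorem disappear. Compared with total positivity, neither the Karlin–McGregor formula nor the variation-diminishing theorem for matrices is needed. Beyond basic measure theory, we use only optional stopping, the intermediate value theorem, and the equality of row and column rank. Killing, boundary behaviour and degeneracy require no separate cases.

Step 1 is a probabilistic form of the classical argument, and I claim no novelty for its idea. The main contribution is to combine it with step 2. That step is inspired by the characterisations of matrices that do not reverse the signs of a vector, due to Fiedler and Pták [6], Gale and Nikaido [7], and Choudhury, Kannan and Khare [3]. None of their results is used. Tracking the order of the signs is classical for matrices [13, Theorem 3.4], and is also done for particles in [5]. Detecting the signs of a measure by bump functions is likewise done in [5].

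## 3. The proof

Fix $s<t$ and put $T=t-s$. Define

$$K(x,B)=P_T\big((s,x),\{t\}\times B\big),\qquad Kf(x)=\int_I K(x,dy)\,f(y).$$

The semigroup property gives $Q_t=Q_sK$. Let $C_c(I)$ be the space of continuous functions on $I$ with compact support.

**Lemma 1.** *If $f\in C_c(I)$, then every pattern shown by $Kf$ is shown by $f$.*

*Proof.* Define $F\in C_0(E)$ by $F(a,x)=e^{t-a}f(x)$. For $0\le r\le T$, put $u_r=P_{T-r}F$ and $u_r(\partial)=0$. Then

$$u_0(s,\cdot)=Kf,\qquad u_T(t,\cdot)=f.$$

By strong continuity, $u_r(w)$ is jointly continuous in $(r,w)$. Together with the Markov property, this shows that $N_r=u_r(W_r)$ is a bounded right-continuous martingale on $[0,T]$.

Suppose that $x_1<\dots<x_n$ and $\varepsilon_iKf(x_i)>0$ for a pattern $\varepsilon$. Fix $i$ and let

$$\tau=T\wedge\inf\{r\in[0,T]:\varepsilon_iN_r\le0\}.$$

Optional stopping gives $\mathbb E^{(s,x_i)}[\varepsilon_iN_\tau]=\varepsilon_iKf(x_i)>0$. By right-continuity, $\varepsilon_iN_\tau\le0$ unless $\varepsilon_iN_r>0$ for all $r\in[0,T]$. So the latter event has positive probability.

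Choose one sample path in this event. It avoids $\partial$ up to time $T$, because $u_r(\partial)=0$. It therefore gives a continuous curve $\gamma_i:[0,T]\to I$ with

$$\gamma_i(0)=x_i,\qquad \varepsilon_i\,u_r\big(s+r,\gamma_i(r)\big)>0\quad(0\le r\le T).$$

The curves $\gamma_i$ and $\gamma_{i+1}$ never meet, since $u_r$ has opposite signs on them. By the intermediate value theorem, $\gamma_1(T)<\dots<\gamma_n(T)$. Since $\varepsilon_if(\gamma_i(T))>0$, the function $f$ shows $\varepsilon$. ∎

No further probability is needed. The next lemma only records that a measure with finitely many zero-crossings splits into blocks of constant sign.

**Lemma 2.** *Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ be a longest pattern shown by a finite signed measure $\lambda$. Then $I$ has a partition into intervals $J_1<\dots<J_n$, possibly single points, such that $\lambda=\varepsilon_j|\lambda|$ on $J_j$.*

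*Proof.* By the Hahn decomposition, $\lambda^+$ and $\lambda^-$ are carried by disjoint Borel sets $S^\pm\subseteq\operatorname{supp}\lambda^\pm$. Each set is dense in the corresponding support. Hence $h=1_{S^+}-1_{S^-}$ shows the same patterns as $\lambda$.

Choose $x_1<\dots<x_n$ with $h(x_j)=\varepsilon_j$. This sequence cannot be lengthened. So $h\ne-\varepsilon_1$ to the left of $x_1$, and $h\ne-\varepsilon_n$ to the right of $x_n$. For the same reason, within $[x_j,x_{j+1}]$ all points with $h=\varepsilon_j$ precede all points with $h=\varepsilon_{j+1}$.

For each $j<n$, cut $I$ at $z_j=\sup\{x\in[x_j,x_{j+1}]:h(x)=\varepsilon_j\}$. Assign $z_j$ to $J_j$ if $h(z_j)=\varepsilon_j$, and to $J_{j+1}$ otherwise. Then $h\ne-\varepsilon_j$ throughout $J_j$, as required. ∎

**Proof of the Theorem.** Put $\lambda=\mu Q_s$ and $\nu=\mu Q_t=\lambda K$. Suppose that $\nu$ shows a pattern that $\lambda$ does not show. Then $\lambda\ne0$, and the patterns shown by $\lambda$ have bounded length. Let $\varepsilon$ be a longest one, of length $n$, and take $J_1<\dots<J_n$ from Lemma 2. A pattern not shown by $\lambda$ is either $-\varepsilon$ or longer. In both cases $\nu$ shows $-\varepsilon$.

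*Test functions.* It follows that there are intervals $U_1<\dots<U_n$, open in $I$, with $\nu^{-\varepsilon_i}(U_i)>0$. By the Hahn decomposition and inner regularity, $U_i$ contains a compact set $C_i$ with $\varepsilon_i\nu(C_i)<0$. The functions $(1-k\operatorname{dist}(\cdot,C_i))^+$ decrease to $1_{C_i}$ as $k\to\infty$. Taking $k$ large and multiplying by a positive constant, we get $g_i\in C_c(I)$ with

$$g_i\ge0,\qquad \operatorname{supp}g_i\subseteq U_i,\qquad \nu(g_i)=-\varepsilon_i.$$

*The eigenvector.* Define a real $n\times n$ matrix $M$ by

$$M_{ji}=\int_{J_j}Kg_i\;d|\lambda|.$$

For every $i$,

$$\sum_j\varepsilon_jM_{ji}=\lambda(Kg_i)=\nu(g_i)=-\varepsilon_i.$$

So $-1$ is an eigenvalue of $M^{\mathsf T}$, and hence of $M$. Choose $c\in\mathbb R^n\setminus\{0\}$ with $Mc=-c$, and put $f=\sum_ic_ig_i$. Then

$$\int_{J_j}Kf\;d|\lambda|=-c_j\qquad(1\le j\le n).\tag{$*$}$$

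*The contradiction.* The patterns shown by $f$ are exactly the alternating subsequences of the signs of the nonzero $c_j$. Let $\eta$ be a longest one. It must begin with the sign of the first nonzero $c_j$, since otherwise it could be extended to the left. The longest pattern is therefore unique, so $f$ does not show $-\eta$.

On the other hand, whenever $c_j\ne0$, equation $(*)$ gives a point of $J_j$ at which $Kf$ has the sign of $-c_j$. Since $J_1<\dots<J_n$, the function $Kf$ shows $-\eta$. This contradicts Lemma 1. ∎

## 4. Two remarks

**Why patterns are needed.** A bound on the number of sign changes alone does not pass to the transpose. For example, take

$$A=\begin{pmatrix}1&0&1\\0&1&0\end{pmatrix}.$$

The vector $Ac$ never has more sign changes than $c$, yet $(1,-1)A=(1,-1,1)$. Lemma 1 also preserves the order of the signs, and this is what makes the eigenvector argument work.

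**Infinite measures.** Evans and Williams note that their finiteness assumption can be weakened, but do not pursue this. The proof above applies to any signed Radon measure $\mu$ for which $|\mu|Q_s$ and $|\mu|Q_t$ are finite on compact subsets of $I$. Indeed, $\lambda$ and $\nu$ are then signed Radon measures, so Lemma 2 and the choice of the $g_i$ are unchanged. For $g\in C_c(I)$,

$$\int K|g|\,d|\lambda|\le(|\mu|Q_t)(|g|)<\infty.$$

Thus $M$ has finite entries, and $\lambda(Kg)=\nu(g)$ by Fubini's theorem. Finiteness was used nowhere else.

## References

The standard facts about Feller processes and optional stopping used above can be found in [4].

1. S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988), 79–96.
2. J. Černý and F. Dalessi, Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations, arXiv:2601.09214 (2026).
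3. P. N. Choudhury, M. R. Kannan and A. Khare, Sign non-reversal property for totally non-negative and totally positive matrices, and testing total positivity of their interval hull, arXiv:2007.09999 (2020).
4. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
5. S. N. Evans and R. J. Williams, Transition operators of diffusions reduce zero-crossing, *Trans. Amer. Math. Soc.* 351 (1999), 1377–1389; arXiv:math/9801146.
6. M. Fiedler and V. Pták, On matrices with non-positive off-diagonal elements and positive principal minors, *Czechoslovak Math. J.* 12 (1962), 382–400.
7. D. Gale and H. Nikaido, The Jacobian matrix and global univalence of mappings, *Math. Ann.* 159 (1965), 81–93.
8. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
9. S. Karlin, Coincident probabilities and applications to combinatorics, *J. Appl. Probab.* 25A (1988), 185–200.
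10. S. Karlin and J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959), 1141–1164.
11. H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 29 (1982), 401–441.
12. K. Nickel, Gestaltaussagen über Lösungen parabolischer Differentialgleichungen, *J. Reine Angew. Math.* 211 (1962), 78–94.
13. A. Pinkus, *Totally Positive Matrices*, Cambridge University Press, 2010.
14. D. H. Sattinger, On the total variation of solutions of parabolic equations, *Math. Ann.* 183 (1969), 78–92.
15. C. Sturm, Mémoire sur une classe d'équations à différences partielles, *J. Math. Pures Appl.* 1 (1836), 373–444.
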